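\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conclusion*}{Conclusion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb F_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{A Sharp Form of the Hall--Wielandt Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $P\in Syl_p(G)$. K{\i}zmaz proved that $N_G(P)$ controls $p$-transfer if $N_G(E)$ is $p$-nilpotent for all tame intersections $E$ with $Z_{p-1}(P)<E<P$. For odd $p$, we show that one need only test those $E$ for which $P$ maps onto the wreath product of $\mathbb Z_p$ with the permutation group induced by $P$ on the cosets of $E$. If $|P:E|=p^k$, this forces $Z_{k(p-1)}(P)<E$ and $|E|\geq p^{p^k}$. Both bounds are best possible for every odd $p$ and every $k$, and both fail for $p=2$. We also prove a focal subgroup theorem, valid for all primes, which replaces the $p$-nilpotency hypothesis by a necessary and sufficient condition.
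\end{abstract}
\maketitle

\section{Introduction}

All groups in this article are finite, $p$ is a prime dividing $|G|$, and $P\in Syl_p(G)$. We write $\mathbb Z_p$ for the cyclic group of order $p$, and $Z_i(P)$ and $\gamma_i(P)$ for the terms of the upper and lower central series. The \emph{norm} $Z^*(P)$ is the intersection of the normalizers in $P$ of all subgroups of $P$. A subgroup $N\geq P$ \emph{controls $p$-transfer} in $G$ if $P\cap N'=P\cap G'$. By Tate's theorem \cite{Tate}, $G$ is then $p$-nilpotent if $N$ is.

The Hall--Wielandt theorem says that $N_G(P)$ controls $p$-transfer when $P$ has class less than $p$. It has been extended in two directions. The first concerns the quotients of $P$.

\begin{theorem}[Yoshida {\cite[Theorem 4.2]{Yo}}]\label{yoshida}
If $\mathbb Z_p\wr\mathbb Z_p$ is not a homomorphic image of $P$, then $N_G(P)$ controls $p$-transfer in $G$.
\end{theorem}

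See \cite{DGPS} for a version for fusion systems and \cite{Mo} for recent applications. The second direction concerns Sylow intersections. For $Q\in Syl_p(G)$, the subgroup $E=P\cap Q$ is a \textbf{tame intersection} if $N_P(E),N_Q(E)\in Syl_p(N_G(E))$.

\begin{theorem}[K{\i}zmaz {\cite[Theorems 1.3 and 1.8]{Ki}}]\label{kizmaz}
Let $Z=Z_{p-1}(P)$ or $Z=Z^*(P)$. If $N_G(E)$ is $p$-nilpotent for all tame intersections $E$ with $Z<E<P$, then $N_G(P)$ controls $p$-transfer in $G$.
\end{theorem}

We need two more notions to state our results. A subgroup $E<P$ is \textbf{essential} if $N_P(E)\in Syl_p(N_G(E))$, $Z(E)\in Syl_p(C_G(E))$, and $N_G(E)/EC_G(E)$ has a strongly $p$-embedded subgroup. In this case $N_P(E)\cap N_P(E)^g=E$ for some $g\in N_G(E)$, whence $P\cap P^g=E$. So an essential subgroup is a tame intersection, and its normalizer is not $p$-nilpotent.

\begin{definition}
Let $W\leq P$, let $W_P$ be the core of $W$ in $P$, and let $\Omega$ be the set of right cosets of $W$ in $P$. We call $W$ a \textbf{wreath subgroup} of $P$ if the natural map $P\to P/W_P$ lifts to a surjective homomorphism
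$$P\longrightarrow \mathbb Z_p\wr_\Omega (P/W_P).$$
\end{definition}

Our main theorem is the following.

\begin{theorem}\label{main}
Let $p$ be odd. If no wreath subgroup of $P$ is essential, then $N_G(P)$ controls $p$-transfer in $G$. In particular, this holds if $N_G(E)$ is $p$-nilpotent for every tame intersection $E<P$ that is a wreath subgroup of $P$.
\end{theorem}

If $P$ has a proper wreath subgroup, then it maps onto $\mathbb Z_p\wr\mathbb Z_p$. Moreover, wreath subgroups are very large (Lemma \ref{large}). So for odd $p$, Theorem \ref{main} contains Theorem \ref{yoshida} and gives the following strengthening of Theorem \ref{kizmaz}.

\begin{corollary}\label{numerical}
Let $p$ be odd. Assume that $N_G(E)$ is $p$-nilpotent whenever $k\geq1$ and $E$ is a tame intersection of index $p^k$ in $P$ such that
$$Z_{k(p-1)}(P)<E\qquad\text{and}\qquad |E|\geq p^{p^k}.$$
Then $N_G(P)$ controls $p$-transfer in $G$.
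\end{corollary}

\begin{remark}
Neither bound can be improved for any $p$ or $k$ (Example \ref{sharp}). For $p=2$ both fail for every $k\geq2$ (Example \ref{dihedral}).
\end{remark}

The next theorem makes no assumption on normalizers and includes the prime $2$.

\begin{theorem}\label{focal}
Let $p$ be any prime. Let $\mathcal E$ be the set of essential subgroups $E$ that have all of the following properties, where $|P:E|=p^k$.
\begin{enumerate}[label=(\alph*)]
\item $Z^*(P)<E$, and the class of $P$ is greater than $k(p-1)$.
\item If $p$ is odd, then $Z_{k(p-1)}(P)<E$. If $p=2$, then $E$ contains every elementary abelian normal subgroup of $P$ that lies in $Z_k(P)$.
\item If $p\geq5$, then $E$ is a wreath subgroup of $P$.
\end{enumerate}
Then
$$P\cap G'=\big\langle\, [P,N_G(P)],\ [E,N_G(E)] \mid E\in\mathcal E\,\big\rangle .$$
Hence $N_G(P)$ controls $p$-transfer in $G$ if and only if $[E,N_G(E)]\leq[P,N_G(P)]$ for all $E\in\mathcal E$.
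\end{theorem}

Either hypothesis of Theorem \ref{kizmaz} makes $\mathcal E$ empty, so that theorem is a special case for all primes. We have not been able to extend part (c) to $p=3$; see Remark \ref{three} for a weaker statement. To include $p=3$ in Theorem \ref{main}, we prove the following.

\begin{theorem}\label{char}
If $p$ is odd, then $P\cap G'$ is generated by the subgroups $[C,N_G(C)]$, where $C$ runs over the characteristic subgroups of $P$.
\end{theorem}

For $p\geq5$ this follows by induction from Glauberman's theorem that $K^\infty$ controls $p$-transfer \cite{Gl,Fl}. Whether a single nontrivial characteristic subgroup of $P$ can be chosen to control $3$-transfer is an open problem (see \cite{Sa}), which we do not settle.

Several of our tools are borrowed. The idea of studying the subgroups of $P$ from which transfer does not vanish is Yoshida's theory of singularities \cite{Yo,Ha}. The elementary Lemma \ref{class} belongs to that circle of ideas, and we claim no novelty for it. The proof of Proposition \ref{simple} follows the description of simple Mackey functors by Th\'evenaz and Webb \cite{TW}. Lemma \ref{glauberman} is a variant of Glauberman's $K^\infty$ argument, for which see also Flavell's notes \cite{Fl}. Theorem \ref{char} rests on the local $C(G,T)$-theorem of Bundy, Hebbinghaus and Stellmacher \cite{BHS}.

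\section{Preliminaries}

Put $[x,g;0]=x$ and $[x,g;n+1]=[[x,g;n],g]$. For a group $K$ let $\widehat K=\operatorname{Hom}(K,\F)$. For $\mu\in\widehat K$, define $\mu^g\in\widehat{K^g}$ by $\mu^g(x)=\mu(gxg^{-1})$. If $K\leq H$, composition with the transfer gives a linear map $\tr_K^H:\widehat K\to\widehat H$. These maps are transitive, they satisfy $\tr_K^H(\lambda|_K)=|H:K|\lambda$ for $\lambda\in\widehat H$, and for $L\leq H$ we have the Mackey formula
\begin{equation}\label{mackey}
(\tr_K^H\mu)|_L=\sum_{g\in K\backslash H/L}\tr_{K^g\cap L}^L(\mu^g|_{K^g\cap L});
\end{equation}
see \cite[Chapter 10]{Is}. We omit restriction signs when there is no ambiguity.

Let $T\in Syl_p(H)$. We call $\lambda\in\widehat T$ \textbf{$H$-stable} if it takes equal values on $H$-conjugate elements of $T$. The function $\lambda^\circ=|H:T|^{-1}(\tr_T^H\lambda)|_T$ is always $H$-stable, and \eqref{mackey} gives
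\begin{equation}\label{average}
|H:T|(\lambda^\circ-\lambda)=\sum_{g\in T\backslash H/T}\tr_{T\cap T^g}^T(\lambda^g-\lambda).
\end{equation}
Thus $\lambda^\circ=\lambda$ if $\lambda$ is $H$-stable. Also, by \eqref{mackey}, if $C\leq T$ is normal in $H$ and $\lambda|_C$ is $H$-invariant, then $\lambda-\lambda^\circ$ vanishes on $C$.

\begin{lemma}\label{modp}
Let $P'\leq F\leq P\cap G'$. If every $\lambda\in\widehat P$ that vanishes on $F$ is $G$-stable, then $F=P\cap G'$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
By the focal subgroup theorem, $G$-stable functions vanish on $P\cap G'$. Hence $P\cap G'\leq F\Phi(P)$. Let $A=(P\cap G')/P'$. The transfer from $G$ induces an endomorphism of $P/P'$ that kills $A$ and is the $|G:P|$-th power map modulo $A$. Its image is therefore a complement to $A$. So $A\cap\Phi(P/P')=\Phi(A)$, and $A=(F/P')\Phi(A)=F/P'$.
\end{proof}

We quote two theorems.

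\begin{theorem}[Alperin--Goldschmidt, {\cite[Theorem I.3.5]{AKO}}]\label{alperin}
Suppose that $R,R^g\leq P$. Then there are subgroups $E_1,\dots,E_n$, each essential or equal to $P$, and elements $g_i\in N_G(E_i)$, such that $R^{g_1\cdots g_{i-1}}\leq E_i$ for all $i$ and $x^g=x^{g_1\cdots g_n}$ for all $x\in R$.
\end{theorem}

The second is the part of the local $C(G,T)$-theorem that we need. The groups $L_i$ in it are the $B(T)$-blocks of \cite{BHS}.

\begin{theorem}[Bundy--Hebbinghaus--Stellmacher \cite{BHS}]\label{bhs}
Let $p$ be odd, let $H$ be a group with $C_H(O_p(H))\leq O_p(H)$, and let $T\in Syl_p(H)$. Let $C(H,T)$ be the subgroup generated by the normalizers of the nontrivial characteristic subgroups of $T$, and suppose that $C(H,T)\neq H$. Then $H=C(H,T)L_1\cdots L_r$, where $L_1,\dots,L_r$ commute pairwise and are permuted by $H$ under conjugation. For each $i$, we have $L_i=O^p(L_i)$ and $L_i/O_p(L_i)\cong SL_2(p^{n_i})'$ for some $n_i$, and every noncentral chief factor of $L_i$ inside $O_p(L_i)$ is a natural module for this quotient.
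\end{theorem}

Next we fix notation for permutation modules. Let $E\leq P$ have index $p^k$, and let $\Omega$ be the set of its right cosets. Let $M$ be the space of functions $\Omega\to\F$, with action $(gf)(\omega)=f(\omega g)$. Write $\sigma(f)$ for the sum of the values of $f$.

Choose representatives $s_\omega\in\omega$. A function $\mu\in\widehat E$ determines a map $c:P\to M$ by $c(g)(\omega)=\mu(s_\omega g s_{\omega g}^{-1})$. We have
\begin{equation}\label{cocycle}
c(gh)=c(g)+g\,c(h),\qquad \sigma(c(g))=(\tr_E^P\mu)(g).
\end{equation}
In particular, $c$ restricts to a $P$-equivariant homomorphism $E_P\to M$.

Let $I$ be the augmentation ideal of $\F P$. The \textbf{degree} $\deg f$ of $f\in M$ is the largest $n$ with $I^nf\neq0$, and $\deg0=-\infty$. The functions of degree $0$ are the nonzero constants. For $n\geq0$, we have $\deg f\leq n$ if and only if $\deg(g-1)f\leq n-1$ for all $g\in P$. By induction, it follows that
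\begin{equation}\label{degrees}
\deg(ff')\leq\deg f+\deg f',\qquad \deg c(u)\leq j-1\quad\text{for }u\in E_P\cap Z_j(P).
\end{equation}
For the first inequality use $(g-1)(ff')=((g-1)f)(gf')+f\,((g-1)f')$. For the second use $(g-1)c(u)=c(gug^{-1}u^{-1})$.

Suppose that $zE_P$ is a central element of order $p$ in $P/E_P$. All orbits of $\langle z\rangle$ on $\Omega$ then have length $p$. The operator $\theta=z-1$ on $M$ commutes with $P$ and satisfies
$$\theta^{p-1}=1+z+\dots+z^{p-1},\qquad \theta^p=0,\qquad \ker\theta^{p-1}=\theta M.$$

\begin{lemma}\label{degree}
Let $f\in M$ with $\sigma(f)\neq0$. Then $f$ generates the module $M$, and $\deg f\geq k(p-1)$. For $z$ as above, $\deg\theta^{p-1}f\geq(k-1)(p-1)$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
The first assertion holds because $\ker\sigma=IM$ and $I$ is nilpotent. For the others we use induction on $k$, the case $k=0$ being clear. We may regard $\theta^{p-1}f$ as a function on the cosets of $E\langle z\rangle$, and as such it has sum $\sigma(f)$. So its degree is at least $(k-1)(p-1)$, and $\deg f\geq\deg\theta^{p-1}f+p-1$.
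\end{proof}

\begin{lemma}\label{criterion}
A subgroup $W\leq P$ is a wreath subgroup if and only if $\tr_W^P\mu$ is nonzero on $W_P$ for some $\mu\in\widehat W$. Consequently, overgroups of wreath subgroups in $P$ are wreath subgroups, and so are their images under automorphisms of $P$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Use the notation above with $E=W$. Given such a $\mu$, we have $c(W_P)=M$ by \eqref{cocycle} and Lemma \ref{degree}. So $g\mapsto(c(g),gW_P)$ is a homomorphism onto $M\rtimes P/W_P$.

Conversely, let $g\mapsto(d(g),gW_P)$ be such a surjection, and put $\mu(x)=d(x)(W)$ for $x\in W$. Then $\mu\in\widehat W$, and $(\tr_W^P\mu)(u)=\sigma(d(u))$ for $u\in W_P$. Since $d(W_P)=M$, this is not always zero. The statement about overgroups follows from the transitivity of transfer.
\end{proof}

\begin{lemma}\label{large}
Let $W$ be a wreath subgroup of index $p^k>1$ in $P$. Then $|W|\geq p^{p^k}$, $Z_{k(p-1)}(P)<W$ and $W\neq Z^*(P)$. Moreover, $P$ maps onto $\mathbb Z_p\wr\mathbb Z_p$.
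\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $S=M\rtimes P/W_P$ and $m=k(p-1)$. The inverse image of $M$ under $P\to S$ is $W_P$, which gives the bound on $|W|$. Choose $f\in M$ with $\sigma(f)\ne0$. As $\deg f\geq m$, we have $f\notin Z_m(S)$.

Suppose that $Z_m(S)\nleq M$, and pick $z\in Z_m(S)$ whose image in $S/M$ is central of order $p$. Then $\theta f\in Z_{m-1}(S)$, so $\deg\theta f\leq m-2$. But Lemma \ref{degree} gives $\deg\theta f\geq(k-1)(p-1)+p-2=m-1$. Hence $Z_m(S)<M$, and so $Z_m(P)<W_P$.

The element $f$ does not normalize the complement $P/W_P$, so $f\notin Z^*(S)$. Since $Z^*(P)$ maps into $Z^*(S)$, we get $W\neq Z^*(P)$. Finally, a maximal subgroup of $P$ containing $W$ is a wreath subgroup by Lemma \ref{criterion}, and this gives the last assertion.
\end{proof}

\section{Main Results}

We begin with Theorems \ref{char} and \ref{main}. By Lemma \ref{modp}, the former is a consequence of the next proposition.

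\begin{proposition}\label{charprop}
Let $p$ be odd and $\lambda\in\widehat P$. If $\lambda|_C$ is $N_G(C)$-invariant for every characteristic subgroup $C$ of $P$, then $\lambda$ is $G$-stable.
\end{proposition}

\begin{proof}[\textbf{Proof}]
Let $G$ be a counterexample of least order, and let $C\neq1$ be characteristic in $P$. If $C\unlhd G$, then $\lambda-\lambda^\circ$ is defined on $P/C$ and satisfies the hypothesis in $G/C$. It is therefore $G$-stable, and so is $\lambda$, a contradiction. Hence $N_G(C)<G$, and $\lambda$ is $N_G(C)$-stable by minimality.

Let $\mathcal H$ be the set of subgroups $H\leq G$ such that $O_p(H)\neq1$, $T=H\cap P\in Syl_p(H)$, and $\lambda|_T$ is not $H$-stable. This set is nonempty by Theorem \ref{alperin}. Choose $H\in\mathcal H$ with $|T|$ maximal and, subject to this, $|H|$ minimal. Then $\lambda|_T$ is $H_1$-stable whenever $T\leq H_1<H$. Put $O=O_p(H)$, and let $H_0$ be the stabilizer of $\lambda|_O$ in $H$.\vspace{0.2cm}

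\textbf{(1)} No nontrivial characteristic subgroup of $T$ is normal in $H$.\vspace{0.2cm}

Let $C$ be such a subgroup. The first paragraph shows that $T<P$, so $R=N_P(C)>T$. Choose $g\in G$ with $R^g\leq N_P(C^g)\in Syl_p(N_G(C^g))$. Apply Theorem \ref{alperin} to $R$ and $g$. By the maximality of $|T|$, neither the groups $N_G(E_i)$ nor $N_G(C^g)$ belong to $\mathcal H$. So if $h\in H$ and $x,x^h\in T$, then
$$\lambda(x)=\lambda(x^g)=\lambda(x^{hg})=\lambda(x^h),$$
where the middle equality holds because $h^g\in N_G(C^g)$. This contradicts $H\in\mathcal H$.\vspace{0.2cm}

\textbf{(2)} $H_0$ is the unique maximal subgroup of $H$ containing $T$.\vspace{0.2cm}

Every proper subgroup of $H$ containing $T$ lies in $H_0$. Suppose that $H_0=H$. Then $\lambda'=\lambda|_T-(\lambda|_T)^\circ$, formed in $H$, is defined on $T/O$. If $C/O\neq1$ is characteristic in $T/O$, then $T\leq N_H(C)<H$, so $\lambda'$ is $N_H(C)$-stable. Since $|H/O|<|G|$, we conclude that $\lambda'$ is $H$-stable. Then so is $\lambda|_T$, a contradiction.\vspace{0.2cm}

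\textbf{(3)} $C_H(O)=Z(O)\times K$ for a normal $p'$-subgroup $K$ of $H$.\vspace{0.2cm}

By the Frattini argument, $H=C_H(O)N_H(C_T(O))$. As $C_H(O)\leq H_0$, step (2) forces $C_T(O)\unlhd H$. So $Z(O)$ is a central Sylow $p$-subgroup of $C_H(O)$, and the claim follows.\vspace{0.2cm}

\textbf{(4)} Final contradiction.\vspace{0.2cm}

Write $\overline H=H/K$ and identify $O$ with $\overline O$. Then $C_{\overline H}(O)\leq O$. Since $K$ is a $p'$-group, $N_{\overline H}(\overline C)=\overline{N_H(C)}$ for all $C\leq T$. So $C(\overline H,\overline T)\leq\overline{H_0}<\overline H$ by (1) and (2). Let $L_1,\dots,L_r$ be as in Theorem \ref{bhs}, and let $L$ be their product.

Let $Z_i/O_p(L_i)$ be the center of $L_i/O_p(L_i)$, which has order $2$. Put $Z=Z_1\cdots Z_r$, a normal subgroup of $\overline H$. The Sylow $2$-subgroups of $Z\overline T$ are abelian and those of $L_1$ are not. So $Z\overline T<\overline H$, and $Z\leq\overline{H_0}$ by (2). Being normal, $Z$ acts trivially on the $\overline H$-submodule $V$ of $\widehat O$ generated by $\lambda|_O$.

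Now $[O,L_i]\leq O\cap L$ and $[O\cap L,L_i]\leq O_p(L_i)$. Thus each nontrivial $L_i$-composition factor of $\widehat O$ is dual to a natural module, and $Z_i$ acts nontrivially on it. Hence $V$ has only trivial $L_i$-composition factors. As $L_i=O^p(L_i)$, it follows that $L_i$ centralizes $V$. So $\overline H=C(\overline H,\overline T)L\leq\overline{H_0}$, contrary to (2).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $\lambda\in\widehat P$ be $N_G(P)$-invariant. Suppose that $W$ is a wreath subgroup and $W^g\leq P$, and apply Theorem \ref{alperin} to $W$ and $g$. By Lemma \ref{criterion}, $E_1$ is a wreath subgroup, so $E_1=P$ and $W^{g_1}$ is again a wreath subgroup. Continuing in this way, we find that every $E_i$ equals $P$. Therefore
\begin{equation}\label{wstable}
\lambda(x^g)=\lambda(x)\quad\text{whenever $W$ is a wreath subgroup, $x\in W$ and $W^g\leq P$.}
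\end{equation}

Let $C$ be characteristic in $P$, and consider \eqref{average} for $H=N_G(C)$ and $T=P$. Each $W=P\cap P^g$ occurring there satisfies $C\leq W_P$. If $W$ is a wreath subgroup, the corresponding term is zero by \eqref{wstable}, applied to $g^{-1}$. Otherwise the term vanishes on $C$ by Lemma \ref{criterion}. So $\lambda|_C=\lambda^\circ|_C$ is $N_G(C)$-invariant. By Proposition \ref{charprop}, $\lambda$ is $G$-stable, and Lemma \ref{modp} gives $P\cap G'=[P,N_G(P)]$.
\end{proof}

Corollary \ref{numerical} now follows from Lemma \ref{large}.

\begin{remark}\label{three}
The proof shows that \eqref{wstable} implies $G$-stability. By Theorem \ref{alperin} and Lemma \ref{modp}, for every odd $p$ the group $P\cap G'$ is thus generated by $[P,N_G(P)]$ and the subgroups $[E,N_G(E)]$, where $E$ is essential and contains a $G$-conjugate of a wreath subgroup. Every such $E$ satisfies $|E|\geq p^{|P:E|}$.
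\end{remark}

We turn to Theorem \ref{focal}, whose proof does not use Theorem \ref{bhs}. The first step finds a subgroup that detects both the failure of stability and the transfer to $P$.

\begin{proposition}\label{simple}
Let $\lambda\in\widehat P$ be $N_G(P)$-invariant but not $G$-stable. Then there are an essential subgroup $E$, a subgroup $R\leq E$, $N_G(R)$-submodules $B<A\leq\widehat R$ with $A/B$ simple, and $\mu\in A$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\lambda|_E$ is not $N_G(E)$-invariant;
\item $(\tr_R^T\mu')|_R\in A\setminus B$ whenever $R\leq T\leq P$ and $\mu'\in\mu+B$.
\end{enumerate}
\end{proposition}

\begin{proof}[\textbf{Proof}]
Replacing $\lambda$ by $\lambda-\lambda^\circ$, we may assume that $\lambda^\circ=0$ and $\lambda\neq0$. By a \emph{system} we mean a family of subspaces $\cA(S)\leq\widehat S$, indexed by the $p$-subgroups $S$ of $G$, that is closed under restriction, transfer and conjugation by $G$. Let $\cA$ be the smallest system containing $\lambda$, and let $\cB$ be a maximal proper subsystem. We write $\equiv$ for congruence modulo $\cB$. Then $\lambda\not\equiv0$.

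Choose $R$ of least order with $A=\cA(R)\neq B=\cB(R)$. Whenever we apply \eqref{mackey} within $\cA$, the terms transferred from subgroups of order less than $|R|$ lie in $\cB$. This has two consequences.

First, let $B<A_1\leq A$ be an $N_G(R)$-submodule. The spaces
$$\cB(S)+\sum_{g\in G,\ R^g\leq S}\tr_{R^g}^S(A_1^g)$$
form a system, whose value at $R$ is $A_1$. By the maximality of $\cB$, this system is $\cA$. Hence $A/B$ is simple, and $\lambda$ is congruent to a sum of transfers of elements of $\cA$ from conjugates of $R$.

Second, consider those $\delta\in\cA(S)$ with $\delta|_{R^g}\equiv0$ for all $R^g\leq S$. They form a system that contains $\cB$ and has value $B$ at $R$. So this system is $\cB$.

Since $\lambda^\circ=0$ and $\lambda\not\equiv0$, formula \eqref{average} shows that $\lambda^g\not\equiv\lambda$ on $P\cap P^g$ for some $g\in G$. By Theorem \ref{alperin}, there are an essential subgroup $E$ and $h\in N_G(E)$ with $\lambda^h\not\equiv\lambda$ on $E$. This gives (a). By the second consequence, $\lambda^h\not\equiv\lambda$ on some conjugate of $R$ contained in $E$. Replacing $R$ by a suitable conjugate, we may therefore assume that $R\leq E$ and $\lambda|_R\not\equiv0$.

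In the expression for $\lambda$ as a sum of transfers, combine the terms coming from $P$-conjugates of $R$ into a single term $\tr_R^P\mu$ with $\mu\in A$. By \eqref{mackey}, the other terms restrict on $R$ to elements of $B$. Also, for $R\leq T\leq P$,
$$(\tr_R^T\mu)|_R\equiv\nu_T,\qquad\text{where }\nu_T=\sum_{g\in N_T(R)/R}\mu^g.$$
Thus $\nu_P\equiv\lambda|_R\not\equiv0$. As $\nu_P$ is a sum of $N_P(R)$-conjugates of $\nu_T$, we get $\nu_T\notin B$. This proves (b) for $\mu$. It follows for all $\mu'\in\mu+B$ because $\cB$ is a system.
\end{proof}

Call $\mu\in\widehat E$ \textbf{persistent} if $(\tr_E^T\mu)|_E\neq0$ whenever $E\leq T\leq P$. The transfer of a persistent function to an overgroup in $P$ is again persistent. If $z\in N_P(E)\setminus E$ and $z^p\in E$, then computing in $E/\Phi(E)$ gives
\begin{equation}\label{norm}
(\tr_E^{E\langle z\rangle}\mu)(x)=\sum_{i=0}^{p-1}\mu(z^ixz^{-i})=\mu([x,z;p-1])\qquad(x\in E).
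\end{equation}
If $\mu$ is persistent, this is nonzero for some $x\in E$.

\begin{lemma}\label{class}
Let $|P:E|=p^k$ and let $\mu\in\widehat E$ be persistent. Then $\mu$ is nonzero on $E\cap\gamma_{k(p-1)+1}(P)$, and $Z^*(P)\leq E$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
We use induction on $k$, the case $k=0$ being clear. Choose $E_1=E\langle z\rangle\leq P$ with $|E_1:E|=p$, and put $n=(k-1)(p-1)+1$. By induction, $\tr_E^{E_1}\mu$ is nonzero at some $v\in E_1\cap\gamma_n(P)$. If $v\in E$, then $\mu([v,z;p-1])\neq0$ by \eqref{norm}. If $v\notin E$, then $\mu([x,v;p-1])\neq0$ for some $x\in E$. In each case the commutator lies in $E\cap\gamma_{n+p-1}(P)$, as required.

An element $z\in Z^*(P)$ normalizes every cyclic subgroup $\langle x\rangle$ of $E$, so $[x,z]\in\langle x^p\rangle\leq\Phi(E)$. In view of \eqref{norm}, this forces $Z^*(P)\leq E$.
\end{proof}

The next lemma gives the bound on the upper central series.

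\begin{lemma}\label{central}
Let $|P:E|=p^k$, let $\mu\in\widehat E$ be persistent, and put $m=k(p-1)$. Let $N\unlhd P$ with $N\leq Z_m(P)$. If $p$ is odd, or if $N$ is elementary abelian, then $N\leq E$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Suppose not, and choose $z\in N$ such that $zE_P$ is central of order $p$ in $P/E_P$. Let $M$, $c$ and $\theta=z-1$ be as in Section 2. For $g\in P$ put $b_g=zgz^{-1}g^{-1}$, which lies in $E_P\cap Z_{m-1}(P)$. Applying $c$ to $zg=b_ggz$ and using \eqref{degrees}, we get
\begin{equation}\label{key}
\theta c(g)=c(b_g)+(g-1)c(z),\qquad \deg c(b_g)\leq m-2.
\end{equation}

Choose $\xi\in M$ of least degree $w$ with $\theta\xi\neq0$. Then $w\geq1$. For each $g\in P$, the function $(g-1)\xi$ has smaller degree and is killed by $\theta$. So $\theta\xi$ is constant, and we may take $\theta\xi=1$. It follows that
$$\theta^{p-1}(\xi^{p-1})=\sum_{i\in\F}(\xi+i)^{p-1}=-1.$$
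We also have
\begin{equation}\label{drop}
\deg\theta f\leq\deg f-w\qquad(f\in M).
\end{equation}
This is clear if $\deg f<w$. Otherwise, for $a\in I^{\deg f-w+1}$ we have $\deg af<w$, and so $a\theta f=\theta af=0$.

Let $y=\theta^{p-1}c(z)=c(z^p)$, a $z$-invariant function. Applying $\theta^{p-1}$ to \eqref{key} gives $(g-1)y=-\theta^{p-1}c(b_g)$ for all $g$. By \eqref{drop},
$$\deg y\leq\max\{0,\ m-1-(p-1)w\}.$$
Put $\zeta=-y\,\xi^{p-1}$. Then $\theta^{p-1}\zeta=y$, so $\zeta-c(z)=\theta f_0$ for some $f_0\in M$. Replace $c(g)$ by $c(g)+(g-1)f_0$ for all $g\in P$. This preserves \eqref{cocycle} and \eqref{key}, and it does not change $c(g)(\omega)$ when $\omega g=\omega$. We now have $c(z)=\zeta$, and $\deg\zeta\leq\max\{(p-1)w,\ m-1\}$ by \eqref{degrees}. So \eqref{key} yields
\begin{equation}\label{upper}
\deg\theta c(g)\leq\max\{(p-1)w-1,\ m-2\}\qquad(g\in P).
\end{equation}
If $y=0$, then $\zeta=0$ and we even have $\deg\theta c(g)\leq m-2$.

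Since $\tr_E^P\mu\neq0$, there is $g_0\in P$ with $\sigma(c(g_0))\neq0$. By Lemma \ref{degree} and \eqref{drop},
$$\deg\theta c(g_0)\geq m-(p-1)+(p-2)w\geq m-1.$$
Hence $y\neq0$, so $z^p\neq1$ and $N$ is not elementary abelian. Thus $p$ is odd. Comparing the last display with \eqref{upper}, we obtain $w\geq m-p+2$. Therefore
$$(p-2)w\geq w+p-3\geq m-1.$$
By \eqref{key} and \eqref{drop}, this implies $\theta^{p-2}c(b_g)=0$, and so
$$\theta^{p-1}c(g)=(g-1)\theta^{p-2}\zeta\qquad(g\in P).$$
Take $g\in E$ and evaluate both sides at the coset $E$. The right side gives $0$. As $z$ normalizes $E$, the left side gives $\sum_i\mu(z^igz^{-i})$. By \eqref{norm}, this contradicts the persistence of $\mu$.
\end{proof}

For $p\geq5$ we need a form of Glauberman's argument in which the $p$-subgroup $T$ need not be a Sylow subgroup.

\begin{lemma}\label{glauberman}
Let $O\leq T$ be $p$-subgroups of a group $H$ with $O\unlhd H$, and let $V$ be a chief factor of $H$ inside $O$. Suppose that $[V,g;4]\neq1$ for all $g\in T\setminus O$. Then some nontrivial characteristic subgroup of $O$ is characteristic in $T$.
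\end{lemma}

\begin{proof}[\textbf{Proof}]
By Thompson's critical subgroup theorem \cite[Theorem 5.3.11]{Go}, $O$ has a characteristic subgroup $C$ with $[C,O]\leq Z(C)=C_O(C)$.\vspace{0.2cm}

\textbf{(1)} If $g\in T$ and $[C,g;3]=[Z(C),g;2]=1$, then $g\in O$.\vspace{0.2cm}

Take an $H$-chief series $C=C_0>\dots>C_r=1$ through $Z(C)$. Its factors are centralized by $O$. Let $U\leq O$ be normal in $H$ with $U\nleq C$. Then $1\neq[C,U]\leq Z(C)$. Choose $j$ maximal with $[C,U]\leq C_j$, and then $i$ maximal with $[C_i,U]\nleq C_{j+1}$. Commutation defines a nonzero $H$-equivariant homomorphism
$$U\to\operatorname{Hom}(C_i/C_{i+1},\,C_j/C_{j+1}).$$
Now $(g-1)^3$ kills $C_i/C_{i+1}$. Since $C_j\leq Z(C)$, also $(g-1)^2$ kills $C_j/C_{j+1}$. So $(g-1)^4$ kills the target. Start with $U=O$, and repeatedly replace $U$ by the kernel until $U\leq C$. The Jordan--H\"older theorem then gives $[V,g;4]=1$, so $g\in O$.\vspace{0.2cm}

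For $Y\leq T$, call $D\leq T$ \emph{$Y$-admissible} if $D$ has class at most $2$, $Y$ normalizes $D$, and $[D,A]\leq Z(D)$ for every abelian subgroup $A\leq Y$ normalized by $D$. Let $\beta(Y)$ be the subgroup generated by the $Y$-admissible subgroups. The map $\beta$ reverses inclusions.\vspace{0.2cm}

\textbf{(2)} If $C\leq Y\leq T$, then $C\leq\beta(Y)\leq O$.\vspace{0.2cm}

An abelian subgroup $A\leq T$ normalized by $C$ satisfies $[C,A,A]=1$. It lies in $O$ by (1), and so $[C,A]\leq Z(C)$. Hence $C$ is $Y$-admissible. Now let $D$ be $Y$-admissible. Then $[C,D]\leq D$, so $[C,D,D,D]=1$. Taking $A=Z(C)$ in the definition gives $[Z(C),D,D]=1$. Thus $D\leq O$ by (1).\vspace{0.2cm}

By (2), each iterate $\beta^n(O)$ can be computed inside $O$, so it is characteristic in $O$. Each $\beta^n(T)$ is characteristic in $T$. From $\beta^2(T)\leq O\leq T$ we get
$$\beta^{2n+2}(T)\leq\beta^{2n}(O)\leq\beta^{2n}(T).$$
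For large $n$ these three subgroups coincide, and they contain $C\neq1$.
\end{proof}

\begin{lemma}\label{push}
If $p\geq5$, then the subgroup $R$ in Proposition \ref{simple} is a wreath subgroup of $P$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Put $X=N_G(R)$. Call a subgroup $Y\leq R$ with $Y\unlhd X$ \emph{large} if every element of $A$ that vanishes on $Y$ lies in $B$. Clearly $R$ is large. If $Y$ is not large, then, as $A/B$ is simple, some $\mu'\in\mu+B$ vanishes on $Y$.

Choose a series $R=T_0\lhd T_1\lhd\dots\lhd T_n=P$. Let $O_i$ be the largest subgroup of $R$ that is normal in $H_i=\langle X,T_i\rangle$. If $O_n$ is large, then $\tr_R^P\mu$ is nonzero on $O_n\leq R_P$ by Proposition \ref{simple}(b), and Lemma \ref{criterion} finishes the proof. So assume that $O_n$ is not large. Since $O_0=R$, there is an $i$ such that $O_i$ is large and $O_{i+1}$ is not.

There is then a chief factor $V=Y/Y_1$ of $H_i$, between $O_{i+1}$ and $O_i$, such that $Y$ is large and $Y_1$ is not. Choose $\mu'\in\mu+B$ vanishing on $Y_1$. By Proposition \ref{simple}(b), $\tr_R^{T_i}\mu'$ is nonzero on $Y$. By Lemma \ref{degree}, the map $c$ attached to $\mu'$ and $R\leq T_i$ induces a $T_i$-equivariant surjection from $V$ onto the permutation module on the cosets of $R$ in $T_i$. An element of $T_i\setminus R$ has a cycle of length at least $p\geq5$ on these cosets. Hence
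$$\mathcal S=\{g\in T_i\mid [V,g;4]=1\}\subseteq R.$$
The set $\mathcal S$ is invariant under conjugation by $T_i$. It is also invariant under $X$, because $X$ normalizes $R$ and acts on $V$. So $\langle\mathcal S\rangle\unlhd H_i$, and $\mathcal S\subseteq O_i$.

Apply Lemma \ref{glauberman} in $H_i/O_{i+1}$. We obtain a subgroup $U$ with $O_{i+1}<U\leq O_i$ such that $U/O_{i+1}$ is characteristic in both $O_i/O_{i+1}$ and $T_i/O_{i+1}$. Then $U$ is normalized by $X$ and by $T_{i+1}$, which contradicts the definition of $O_{i+1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{focal}}]
Let $F$ be the right side of the asserted equality, and let $\lambda\in\widehat P$ vanish on $F$. Then $\lambda$ is $N_G(P)$-invariant. By Lemma \ref{modp}, it suffices to show that $\lambda$ is $G$-stable. Suppose not, and take $E$, $R$ and $\mu$ from Proposition \ref{simple}. Write $|P:E|=p^k$. The function $\mu$ is persistent, and hence so is $\tr_R^E\mu$.

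By Lemmas \ref{class} and \ref{central}, $E$ satisfies (a) and (b), except possibly for the strictness of the inclusions. If one of those inclusions were an equality, then $E$ would be normal in $P$. It would then be a wreath subgroup, by persistence and Lemma \ref{criterion}, and Lemma \ref{large} would rule out the equality. Property (c) follows from Lemmas \ref{push} and \ref{criterion}.

So $E\in\mathcal E$, and $\lambda$ vanishes on $[E,N_G(E)]$. This contradicts Proposition \ref{simple}(a).
\end{proof}

\section{Applications}

It is shown in \cite[Theorem 4.1]{Ki} that $N_G(P)$ controls $p$-transfer if distinct Sylow $p$-subgroups meet in subgroups of order at most $p^{p-1}$. For odd $p$ the intersections may be far larger.

\begin{corollary}
Let $p$ be odd and $|P|=p^n$. Suppose that $|P\cap Q|<p^{|P:P\cap Q|}$ for every Sylow $p$-subgroup $Q\neq P$. Then $N_G(P)$ controls $p$-transfer in $G$. In particular, this is so if $|P:P\cap Q|\geq n$ for all such $Q$.
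\end{corollary}

\begin{proof}[\textbf{Proof}]
No tame intersection satisfies the second condition in Corollary \ref{numerical}.
\end{proof}

Next we obtain a version of the Frobenius normal complement theorem, which strengthens \cite[Corollary 1.6]{Ki} for odd $p$.

\begin{corollary}
Let $p$ be odd. Then $G$ is $p$-nilpotent if and only if $N_G(E)$ is $p$-nilpotent for every tame intersection $E\leq P$ that is a wreath subgroup of $P$.
\end{corollary}

\begin{proof}[\textbf{Proof}]
The condition is clearly necessary. Since it includes the case $E=P$, it is sufficient by Theorem \ref{main} and Tate's theorem.
\end{proof}

\begin{example}
Let $G=3^{1+2}\rtimes SL_2(3)$ be the parabolic subgroup of $PSp_4(3)$ of this shape, and let $p=3$. Here $P\cong\mathbb Z_3\wr\mathbb Z_3$, so Theorem \ref{yoshida} does not apply. The only proper tame intersection is $E=O_3(G)$. It properly contains $Z_2(P)$ and $Z^*(P)$, and $G$ is not $3$-nilpotent. So Theorem \ref{kizmaz} does not apply either. But $E$ is nonabelian of order $27$, so it is not a wreath subgroup, and Theorem \ref{main} applies.
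\end{example}

The next two examples show that our bounds are optimal.

\begin{example}\label{sharp}
Let $p$ be any prime, $k\geq1$ and $H=SL_2(p^k)$. Let $V$ be the space of $\F$-valued functions on the projective line over $\mathbb F_{p^k}$, modulo the constants, and put $G=V\rtimes H$. Let $U\in Syl_p(H)$ fix the point $\infty$. As an $N_H(U)$-module, $V$ is the permutation module on the affine line. Thus $P=VU\cong\mathbb Z_p\wr(\mathbb Z_p)^k$, which has class $k(p-1)+1$.

Since $p\nmid p^k+1$, we have $V=[V,H]\leq G'$. On the other hand, summation over the affine line extends to a homomorphism $N_G(P)\to\F$ that is nonzero on $V$. So $N_G(P)$ does not control $p$-transfer. Distinct Sylow $p$-subgroups of $G$ meet in $V$, and
$$|P:V|=p^k,\qquad |V|=p^{p^k},\qquad |V:Z_{k(p-1)}(P)|=p,\qquad Z_{k(p-1)+1}(P)=P.$$
Hence none of the numerical bounds in Corollary \ref{numerical}, or in Theorem \ref{focal}(a) and (b) for odd $p$, can be raised for any $k$.
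\end{example}

\begin{example}\label{dihedral}
Let $p=2$ and $k\geq2$. Choose an odd prime $q$ such that $G=PSL_2(q)$ has a dihedral Sylow $2$-subgroup $P$ of order $2^{k+2}$. As $N_G(P)$ is $2$-nilpotent and $G$ is simple, $N_G(P)$ does not control $2$-transfer. The only nontrivial subgroups of $P$ whose normalizers are not $2$-nilpotent are the four-groups. These have index $2^k$ and order $4<2^{2^k}$, and they do not contain the cyclic group $Z_2(P)$ of order $4$. So Theorem \ref{main} and each bound in Corollary \ref{numerical} fail for $p=2$.
\end{example}

Question 3.6 of \cite{Ki} asks whether $P$ has one characteristic subgroup whose weak closure in $P$ guarantees that $N_G(P)$ controls $p$-transfer. If the subgroup is to depend only on $P$, the answer is negative for $p=2$.

\begin{proposition}
Let $P$ be semidihedral of order $16$. For each characteristic subgroup $C$ of $P$ there is a group $G$ with Sylow $2$-subgroup $P$ in which $C$ is weakly closed in $P$, but $N_G(P)$ does not control $2$-transfer.
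\end{proposition}

\begin{proof}[\textbf{Proof}]
Both $GL_2(3)$ and $M_{10}$ have Sylow $2$-subgroup $P$, and neither is $2$-nilpotent. Since $\operatorname{Aut}(P)$ is a $2$-group, $N_G(P)$ is $2$-nilpotent in both cases, so it does not control $2$-transfer.

The normal subgroups of $P$ are $1$, $Z(P)$, $P'$, $P$ and three pairwise nonisomorphic maximal subgroups. All of them except possibly $P'$ are weakly closed when $G=GL_2(3)$. When $G=M_{10}$, the subgroup $P'$ is the only cyclic subgroup of order $4$ in $P\cap A_6\cong D_8$, so it is weakly closed.
\end{proof}

\begin{conclusion*}
Among the tame intersections of index $p^k$ in $P$, only those containing $Z_j(P)$ have to be tested, where $j=k(p-1)$ for odd $p$ and $j=1$ for $p=2$. These values of $j$ are exact. For odd $p$ it is enough to test the wreath subgroups, and for $p\geq5$ the essential wreath subgroups together with $N_G(P)$ determine the focal subgroup. Whether this last statement also holds for $p=3$ remains open.
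\end{conclusion*}

\end{document}
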